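\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Gh}{\widehat{\mathcal{G}}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\Large Toric brane quantization via the open orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
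\vspace{-3em}

\begin{abstract}
In this paper we give a short proof of a theorem of Bischoff and Gualtieri: the
brane quantization of a compact toric K\"ahler manifold with an R-matrix Poisson
structure is a cocycle twist of its homogeneous coordinate ring. Over the open
torus orbit, the groupoid automorphism which enters the product is inner, and each
brane is a translate of the trivial one. The product is therefore that of a quantum
torus, and the formula for it extends over the toric boundary by continuity. The
argument stays in the groupoid where the algebra is defined. It needs neither
symplectic reduction nor a prior treatment of the commutative case.
\end{abstract}

\tableofcontents

\section{Introduction}

A prequantum line bundle $L$ on a compact K\"ahler manifold $M$ gives rise to the
graded ring $\bigoplus_{n\geq0}H^0(M,L^{\otimes n})$. When $M$ is toric, this ring
is also graded by the weights of the torus, and a bivector $C$ on the Lie algebra
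deforms the product of sections of weights $w_1,w_2$ to
\begin{equation}\label{twist}
f\ast g=e^{\frac{i}{4\pi}C(w_1,w_2)}\,f\otimes g .
\end{equation}
Twists of this kind are an algebraic starting point for noncommutative toric
geometry~\cite{CLS}.

Bischoff and Gualtieri~\cite{BG} obtained~\eqref{twist} from geometry, along the
lines of the quantization scheme of Gukov and Witten~\cite{GW}. The bivector $C$
defines a holomorphic Poisson structure, and the powers of $L$ deform to
generalized complex branes $B_n$ for it~\cite{Gua}. Each pair of these lifts to an
A-brane $\BB_{n,m}$ in the symplectic groupoid $\GG$. Morphisms from the identity
bisection $\Ll$ to $\BB_{n,0}$ are flat sections over Bohr--Sommerfeld fibres which
meet $\Ll$. They are multiplied by means of the groupoid law and an automorphism
$\Phi$ of $\GG$ which shifts both indices. The main result
of~\cite{BG}, Theorem~3.6, says that the resulting algebra
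\[
\mathcal{A}_C=\bigoplus_{n\geq0}\Hom(\Ll,\BB_{n,0})
\]
is the ring with product~\eqref{twist}.

The difficulty is that the branes and $\Phi$ are built from a nonlinear flow which
depends on the K\"ahler metric. The proof in~\cite{BG}, which is the only one we
know of, deals with this by passing to a second model. It first settles the case
$C=0$, using twisted cotangent bundles obtained by holomorphic symplectic reduction
from the cotangent bundle of the principal bundle of $L$ \cite[Section~2]{BG}. It
then reduces a deformed groupoid, together with its prequantization and a Lagrangian
subgroupoid \cite[Theorem~3.4]{BG}, and computes the product there. A comparison of
the two prequantized groupoids \cite[Appendix~A]{BG} carries the answer back to
$\mathcal{A}_C$.

We show that the second model is unnecessary. Over the open orbit $L$ has an
invariant frame, and as a result $\Phi$ becomes \emph{inner}: it is conjugation by
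a bisection $\beta$, even on the prequantum level. The twisted product of elements
of degrees $n$ and $m$ is then $x\star y=(\beta^{-m}x\beta^m)y$, so that
\begin{equation}\label{idea}
\beta^{n+m}(x\star y)=(\beta^nx)(\beta^my).
\end{equation}
Thus translation by $\beta^n$ in degree $n$ removes the twist. It also turns the
$n$th brane into the trivial one, and what is left is a two-line computation with
characters of a torus. Although $\beta$ is defined only over the open orbit, the
flat sections it produces are given by a formula which is smooth on all of $\GG$,
and our identities extend by continuity.

The computation with characters is the complex form of Weinstein's groupoid
quantization of the torus~\cite{Wei}; see also~\cite{Haw}. Multiplicative
connection forms come from~\cite{WX,CZ}. The lifting of Hamiltonian flows to
bisections goes back to~\cite{CDW}, and is applied to branes in~\cite{BGZ}. The
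function $R_n$ below, its addition formula, and translation by bisections all occur
in the comparison of groupoids in~\cite{BG}, where the bisections lie in the reduced
spaces. The use of a face-preserving map in Lemma~\ref{polytope} is also
from~\cite{BG}. Our contribution is to find the bisections inside $\GG$ itself,
over a dense open set, and to show that this suffices. We adopt the definitions
of~\cite{BG} but assume none of its results. The external inputs are Xu's
groupoid~\cite{Xu}, the standard facts (T1)--(T3) and (G) stated below, and
Brouwer's fixed point theorem.

\section{The algebra of branes}\label{setup}

In this section we recall the definition of $\mathcal{A}_C$ from
\cite[Sections 3.3, 3.4, 3.6 and A.1]{BG}, keeping the normalizations used there.

\subsection{Toric K\"ahler manifolds}

Let $(M,\omega)$ be a compact connected toric K\"ahler manifold of complex
dimension $d$, with complex torus $\TT_\CC=\ft_\CC/2\pi i\Lambda$, compact torus
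$\TT=\exp(i\ft)$, and moment map $\mu:M\to\ft^*$. For $a\in\ft_\CC$, let $a_M$ be
the real vector field generating the action of $e^{\tau a}$, and let $V_a$ be its
$(1,0)$-part. Let $L$ be a $\TT_\CC$-equivariant holomorphic Hermitian line bundle
whose Chern connection $\nabla$ has curvature $-2\pi i\omega$, and on whose local
holomorphic sections $a$ acts by $\nabla_{V_a}+2\pi\langle\mu,a\rangle$. A section
of $L^{\otimes n}$ has \emph{weight} $w$ if each $a$ acts on it by
$\langle w,a\rangle$.

A base point in the dense open orbit $M^o$ gives a coordinate
$u:M^o\to\ft_\CC/2\pi i\Lambda$ and characters $\chi^w=e^{\langle w,u\rangle}$, for
$w\in\Lambda^*$. Fix an invariant frame $\epsilon$ of $L|_{M^o}$. Its invariance
means that
\[
\nabla\epsilon=A\,\epsilon,\qquad A=-2\pi\langle\mu,du\rangle .
\]
We use three classical facts~\cite{Ati,Dan,Ful}.
\begin{itemize}
\item[(T1)] $M$ is covered by invariant charts $\CC^d$, in each of which the vector
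fields $z_j\partial_{z_j}$ correspond to a basis of $\Lambda$.
\item[(T2)] The map $\mu$ induces a homeomorphism from $M/\TT$ to a convex polytope
$\Delta$, and the preimage of each face is $\TT_\CC$-invariant.
\item[(T3)] For $n\geq0$, the sections $\chi^w\epsilon^n$ with
$w\in\Lambda^*\cap2\pi n\Delta$ extend over $M$ and form a basis of
$H^0(M,L^{\otimes n})$.
\end{itemize}

\subsection{Branes and their lifts to the groupoid}

Fix $C\in\wedge^2\ft_\CC$, and write $C(\xi,\eta)=\langle\eta,C\xi\rangle$. Let
$\varphi_\tau$ be the flow of the vector field $W=2\Im(V_{C\mu})$, whose value at
$q\in M$ is the infinitesimal action of $-iC\mu(q)$. Since the torus is abelian,
\begin{equation}\label{flow}
\varphi_\tau(q)=e^{C\nu_\tau(q)}q,\qquad\text{where}\quad
\nu_\tau=-i\int_0^\tau\varphi_r^*\mu\,dr .
\end{equation}
The flow preserves the $\TT_\CC$-orbits, and it commutes with $\TT$ because $\mu$
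is $\TT$-invariant. It lifts to the flow $\hat\varphi_\tau$ on $L$ which acts on
$L_q$ by $e^{C\nu_\tau(q)}$, and this lift preserves $\epsilon$.

The brane $B_0$ is the trivial flat line bundle. For $n>0$, the brane $B_n$ is
$L^{\otimes n}$ with the connection
$\frac1n\int_0^n\hat\varphi_r^*\nabla^{\otimes n}\,dr$. It has connection form
$A_n$ in the frame $\epsilon^n$, and curvature $-2\pi iF_n$, where
\[
A_\tau=\int_0^\tau\varphi_r^*A\,dr,\qquad F_\tau=\int_0^\tau\varphi_r^*\omega\,dr .
\]
Note that $F_\tau$ is real.

Let $\pi:\GG=T^*M\to M$ be the holomorphic cotangent bundle, with the forms
$\alpha_0=i\sum p_j\,dz_j$ and $\Omega_0=d\alpha_0$. The lifted torus action has
the invariant moment map $\langle J_0(x),a\rangle=i\langle x,V_a\rangle$. By Xu's
construction~\cite{Xu}, $(\GG,\Omega_0)$ is a symplectic groupoid for the Poisson
structure defined by $C$, with target, source and product
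\begin{equation}\label{groupoid}
t(x)=e^{\frac12CJ_0(x)}\pi(x),\qquad s(x)=e^{-\frac12CJ_0(x)}\pi(x),\qquad
xy=e^{-\frac12CJ_0(y)}x+e^{\frac12CJ_0(x)}y .
\end{equation}
Its units form the zero section $\Ll$. The diffeomorphism
$\kappa(x)=e^{\frac12CJ_0(x)}x$ preserves $J_0$ and satisfies $\pi\kappa=t$ and
$s\kappa=\pi$. Hence the source fibres are contractible, and the following standard
fact~\cite{CDW,CF} applies to $(\GG,\Im\Omega_0)$ and to its restriction to $M^o$.
\begin{itemize}
\item[(G)] If a symplectic groupoid has connected and simply connected source
fibres, then every Poisson automorphism of its base is covered by exactly one
symplectic groupoid automorphism.
\end{itemize}

The lifted brane $\BB_{n,m}$ enters through its holomorphic prequantization, the
line bundle with connection
\[
(U_{n,m},D_{n,m})=t^*B_n\otimes s^*B_m^*\otimes(\OO,d-2\pi i\alpha_0).
\]
Its curvature is $-2\pi i\Omega_{n,m}$, where
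$\Omega_{n,m}=\Omega_0+t^*F_n-s^*F_m$. There are products
$U_{n,m}|_x\otimes U_{m,k}|_y\to U_{n,k}|_{xy}$, given by contracting $B_m^*$ with
$B_m$ and multiplying by
\[
\theta_C(x,y)=e^{i\pi C(J_0(x),J_0(y))}.
\]
Finally, $\Phi$ is the automorphism of $(\GG,\Im\Omega_0)$ covering $\varphi_1$,
and $\hat\Phi:U_{n+1,m+1}\to U_{n,m}$ is the connection-preserving bundle map over
$\Phi$ which equals $\hat\varphi_1^{\otimes(n-m)}$ along $\Ll$. The existence of
these two maps will come out of Proposition~\ref{inner}.

\subsection{Morphisms and their product}

We abbreviate the index $(n,0)$ to $n$. The torus $\TT$ acts on $(U_n,D_n)$, and the
brane is polarized by the fibres of the moment map $J_n:\GG\to\ft_\CC^*$ for
$\Omega_n$. This map is normalized by Kostant's formula: $a\in i\ft$ acts on
sections by $D_n(a_\GG)+2\pi i\langle J_n,a\rangle$. Apply this to the invariant
frame $t^*\epsilon^n$. Since $\alpha_0(a_\GG)=\langle J_0,a\rangle$ and
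$A_n(a_M)=-2\pi i\langle\nu_n,a\rangle$, we find over $M^o$, and hence everywhere,
that
\begin{equation}\label{moment}
J_n=J_0+t^*\nu_n .
\end{equation}
Fibres of $J_n$ may be singular. A section of $U_n$ over a fibre is \emph{flat} if
it is parallel along every smooth path in the fibre, and the fibre is
\emph{Bohr--Sommerfeld} if the holonomy of $D_n$ on it is trivial.

For $x,y\in\GG$ with $s(x)=\varphi_m(t(y))$, and for $\hat x\in U_n|_x$ and
$\hat y\in U_m|_y$, put
\[
x\star y=\Phi^{-m}(x)\,y,\qquad
\hat x\star\hat y=\hat\Phi^{-m}(\hat x)\,\hat y\ \in\ U_{n+m}|_{x\star y}.
\]

\begin{definition}[\cite{BG}]\label{algebra}
The space $\Hom(\Ll,\BB_{n,0})$ is the direct sum of the spaces of flat sections of
$U_n$ over those Bohr--Sommerfeld fibres of $J_n$ which meet $\Ll$. In
$\mathcal{A}_C=\bigoplus_{n\geq0}\Hom(\Ll,\BB_{n,0})$, the product of flat sections
$\psi$ over $J_n^{-1}(\xi)$ and $\psi'$ over $J_m^{-1}(\eta)$ is the flat section
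over $J_{n+m}^{-1}(\xi+\eta)$ for which
\[
(\psi\ast\psi')(x\star y)=\psi(x)\star\psi'(y)
\]
whenever the right hand side is defined.
\end{definition}

That there is exactly one such section is part of what we prove.

\section{Untwisting via the open orbit}

In this section we study the dense open subgroupoid $\GG^o=\pi^{-1}(M^o)$, on which
all of the branes turn out to be translates of $\BB_{0,0}$.

\subsection{The quantum torus}

Write $u$ also for $u\circ\pi$. Then $(u,J_0)$ are coordinates on $\GG^o$, in which
$\alpha_0=\langle J_0,du\rangle$. Setting $\xi=J_0(x)$ and $\eta=J_0(y)$, the
product~\eqref{groupoid} reads
\begin{equation}\label{coords}
J_0(xy)=\xi+\eta,\qquad u(xy)=u(x)-\tfrac12C\eta=u(y)+\tfrac12C\xi .
\end{equation}
The frame $\epsilon$ identifies the nonzero vectors of every $U_{n,m}|_{\GG^o}$
with $\Gh=\GG^o\times\CC^*$. All the products between these bundles become a single
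groupoid law on $\Gh$, namely
$(x,\lambda)(y,\lambda')=(xy,\theta_C(x,y)\lambda\lambda')$. Only the connection
forms depend on the indices:
\[
\vartheta_{n,m}=\vartheta+t^*A_n-s^*A_m,\qquad
\vartheta=d\log\lambda-2\pi i\langle J_0,du\rangle .
\]
By~\eqref{coords},
\[
\langle\xi+\eta,du(xy)\rangle-\langle\xi,du(x)\rangle-\langle\eta,du(y)\rangle
=\tfrac12\,d\big(C(\xi,\eta)\big)=\tfrac1{2\pi i}\,d\log\theta_C .
\]
This says that $\vartheta$ is \emph{multiplicative}: for pointwise composable maps
$X,Y$ into $\Gh$ we have $(XY)^*\vartheta=X^*\vartheta+Y^*\vartheta$. In
particular $\vartheta$ vanishes on the units and changes sign under inversion.

Regard the characters as sections of $U_0|_{\GG^o}$. They satisfy
\begin{equation}\label{dchi}
D_0\chi^w=\langle w-2\pi iJ_0,du\rangle\,\chi^w ,
\end{equation}
and by~\eqref{coords} their products are
\begin{equation}\label{chiprod}
\begin{gathered}
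\theta_C(x,y)\,\chi^{w_1}(x)\,\chi^{w_2}(y)=e^{E(\xi,\eta)}\,\chi^{w_1+w_2}(xy),\\
E(\xi,\eta)=i\pi C(\xi,\eta)+\tfrac12C(\eta,w_1)-\tfrac12C(\xi,w_2).
\end{gathered}
\end{equation}

\subsection{The automorphism as a conjugation}

Recall that a \emph{bisection} of a groupoid is a section $\beta$ of $s$ such that
$t\circ\beta$ is a diffeomorphism. We write $\beta x$ and $x\beta$ for the product
of an arrow $x$ with the unique value of $\beta$ which is composable with it on the
given side. Bisections form a group, with $(\beta\beta')(q)=\beta\,\beta'(q)$.

For $q\in M^o$, let $b_\tau(q)\in\GG^o$ be the arrow with source $q$ and
$J_0=\nu_\tau(q)$. By~\eqref{flow} its target is $\varphi_\tau(q)$. We lift the
bisection $b_\tau$ to $\Gh$ by setting
\[
\beta_\tau=(b_\tau,e^{-R_\tau}),\qquad
R_\tau=i\pi\int_0^\tau C(\nu_r,\dot\nu_r)\,dr .
\]
The functions $\nu_\tau$ and $R_\tau$ are smooth on the whole of $M$.

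\begin{lemma}\label{bisection}
We have $\beta_{\tau+\rho}=\beta_\tau\beta_\rho$ and
$\beta_\tau^*\vartheta=A_\tau$.
\end{lemma}

\begin{proof}
Splitting the integrals at $\rho$ gives
\[
\nu_{\tau+\rho}=\varphi_\rho^*\nu_\tau+\nu_\rho,\qquad
R_{\tau+\rho}=\varphi_\rho^*R_\tau+R_\rho-i\pi C(\varphi_\rho^*\nu_\tau,\nu_\rho),
\]
which is the first claim. Multiplicativity of $\vartheta$ now yields
$\beta_{\tau+\rho}^*\vartheta-\beta_\rho^*\vartheta
=\varphi_\rho^*(\beta_\tau^*\vartheta)$. Since $\nu_\tau=-i\tau\mu+O(\tau^2)$ and
$R_\tau=O(\tau^2)$, we have
\[
\beta_\tau^*\vartheta=-dR_\tau-2\pi i\langle\nu_\tau,du+\tfrac12C\,d\nu_\tau\rangle
=\tau A+O(\tau^2).
\]
Hence $\beta_\rho^*\vartheta$ vanishes at $\rho=0$ and has derivative
$\varphi_\rho^*A$, so it equals $A_\rho$.
\end{proof}

Put $\beta=\beta_1$. Let $\hat K_n$ be left translation by $\beta^n=\beta_n$ on
$\Gh$, and let $K_n$ be left translation by $b_n$ on $\GG^o$. Explicitly,
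by~\eqref{moment} and~\eqref{coords},
\begin{equation}\label{K}
J_0\circ K_n=J_n,\qquad u\circ K_n=u+\tfrac12C\,t^*\nu_n,\qquad
\lambda\circ\hat K_n=e^{i\pi C(t^*\nu_n,J_0)-t^*R_n}\,\lambda .
\end{equation}

\begin{proposition}\label{inner}
The maps $\Phi$ and $\hat\Phi$ exist and are unique, and over $\GG^o$ the map
$\hat\Phi$ is conjugation by $\beta$. The translations $\hat K_n$ are isomorphisms
$(U_n,D_n)|_{\GG^o}\to(U_0,D_0)|_{\GG^o}$ covering $K_n$, and
\begin{equation}\label{untwist}
\hat K_{n+m}(\hat x\star\hat y)=\hat K_n(\hat x)\,\hat K_m(\hat y).
\end{equation}
\end{proposition}

\begin{proof}
Let $c(\hat x)=\beta\hat x\beta^{-1}$. This is an automorphism of $\Gh$ which covers
$\varphi_1$ and commutes with $\CC^*$. Multiplicativity and Lemma~\ref{bisection}
give
\[
\hat K_n^*\vartheta=\vartheta+t^*A_n=\vartheta_{n,0},\qquad
c^*\vartheta=\vartheta+t^*A_1-s^*A_1=\vartheta_{1,1}.
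\]
The first equation says that $\hat K_n$ preserves connections. Differentiating the
second, we see that conjugation by $b_1$ pulls $\Omega_0$ back to $\Omega_{1,1}$.
As $F_1$ is real, it preserves $\Im\Omega_0$. Therefore $\varphi_1$ is Poisson on
$M^o$, and so on $M$. By (G), applied first to $\GG$ and then to $\GG^o$, the map
$\Phi$ exists, is unique, and restricts to conjugation by $b_1$.

Since $A_1+\varphi_1^*A_n=A_{n+1}$, we also have
$c^*\vartheta_{n,m}=\vartheta_{n+1,m+1}$. Thus $c$ is a parallel section of
$U_{n+1,m+1}^*\otimes\Phi^*U_{n,m}$ over $\GG^o$. Along the units it sends
$(1_q,\lambda)$ to $(1_{\varphi_1(q)},\lambda)$, and so does
$\hat\varphi_1^{\otimes(n-m)}$, because $\hat\varphi_1$ preserves $\epsilon$. By
density, this line bundle is flat on $\GG$ and $\hat\varphi_1^{\otimes(n-m)}$ is
parallel along $\Ll$. As $\GG$ deformation retracts onto $\Ll$, there is a unique
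parallel extension $\hat\Phi$, and it agrees with $c$ on the connected set $\GG^o$.
Equation~\eqref{untwist} is now the identity~\eqref{idea}.
\end{proof}

\section{The twisted coordinate ring}

In this section we return to the whole groupoid, determine the flat sections, and
multiply them.

\subsection{Fibres of the moment map}

\begin{lemma}\label{connected}
Any two points in a fibre of $J_n$ are joined by a piecewise smooth path in that
fibre. In particular, a flat section is determined by its value at one point.
\end{lemma}

\begin{proof}
The map $\kappa$ carries $J_n^{-1}(\xi)$ to the set $\{J_0=\xi-\pi^*\nu_n\}$. Over a
chart as in (T1), this set has equations $iz_jp_j=h_j(z)$, with $h_j$ smooth. Its
part over $M^o$ is the graph of a smooth section, hence connected. Given any solution
$(z,p)$, the point $z(r)=z+r(1,\dots,1)$ lies in $M^o$ for small $r>0$. The
solutions $p_j(r)=h_j(z(r))/(iz_j(r))$ extend smoothly to $r=0$, because $z_j=0$
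forces $h_j(z)=0$. Finally, the solutions over $z$ form an affine space, so a
segment joins $(z,p)$ to $(z,p(0))$.
\end{proof}

\begin{lemma}\label{polytope}
For $n\geq0$ we have $J_n(\Ll)=-in\Delta$.
\end{lemma}

\begin{proof}
By~\eqref{moment}, $J_n|_\Ll=\nu_n$, so the case $n=0$ is clear. For $n>0$, the
average $\frac1n\int_0^n\varphi_r^*\mu\,dr$ is $\TT$-invariant, and by (T2) it
equals $P\circ\mu$ for a continuous map $P:\Delta\to\Delta$. The flow preserves
orbits and faces are convex, so $P$ maps each face into itself.

Such a map is surjective, by a standard argument (cf.~\cite{HS}). Choose an inner
product, let $\mathrm{pr}:\ft^*\to\Delta$ be the nearest point projection, and let
$v\in\Delta$. Brouwer's theorem gives a point $v_0\in\Delta$ with
$v_0=\mathrm{pr}(v_0+v-P(v_0))$. This means that the linear function
$\ell=(v-P(v_0),\,\cdot\,)$ attains its maximum over $\Delta$ at $v_0$. The face on
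which it is maximal then contains $P(v_0)$, and so
$|v-P(v_0)|^2=\ell(v)-\ell(P(v_0))\leq0$.
\end{proof}

\subsection{Flat sections}

To a section $f\in H^0(M,L^{\otimes n})$ of weight $w$ we associate
\begin{equation}\label{psi}
\psi_f=\exp\!\Big(t^*R_n-i\pi C(t^*\nu_n,J_0)+\tfrac12C(t^*\nu_n-J_0,w)\Big)\,t^*f .
\end{equation}
This is a smooth section of $U_n=t^*L^{\otimes n}$ on all of $\GG$, and it depends
on neither the base point nor the frame $\epsilon$. The formula is obtained by
pulling back a character under $\hat K_n$. Indeed, if $f=\chi^w\epsilon^n$,
then~\eqref{K} and $u\circ t=u+\frac12CJ_0$ give
\begin{equation}\label{pullback}
\hat K_n\circ\psi_f=\chi^w\circ K_n\qquad\text{on }\GG^o .
\end{equation}

\begin{proposition}\label{homs}
Sending each section $f$ of weight $w$ to the restriction of $\psi_f$ to
$J_n^{-1}(\frac{w}{2\pi i})$ defines an isomorphism
$H^0(M,L^{\otimes n})\cong\Hom(\Ll,\BB_{n,0})$.
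\end{proposition}

\begin{proof}
Suppose that $J_n^{-1}(\frac w{2\pi i})$, with $w\in\ft_\CC^*$, is a
Bohr--Sommerfeld fibre meeting $\Ll$. Then $w\in2\pi n\Delta$ by
Lemma~\ref{polytope}. By Proposition~\ref{inner} and~\eqref{K}, the part of the
fibre in $\GG^o$ is a copy of $M^o$ with the connection $d-\langle w,du\rangle$.
This has trivial holonomy only if $w\in\Lambda^*$.

Conversely, let $w\in\Lambda^*\cap2\pi n\Delta$ and $f=\chi^w\epsilon^n$. The section
$\psi_f$ does not vanish on $\GG^o$. In view of (T3) and Lemma~\ref{connected}, it
remains to show that $\psi_f$ is flat on the whole fibre
$J_n^{-1}(\frac w{2\pi i})$. Let $X$ be a vector field on $\GG$ which is
$\pi$-related to $a_M$ for some $a\in\ft_\CC$, so that $du(X)=a$. Pulling
back~\eqref{dchi} by $\hat K_n$ gives
\[
D_n(X)\psi_f=\big\langle w-2\pi iJ_n,\ a+\tfrac12C\,X(t^*\nu_n)\big\rangle\,\psi_f
\]
on $\GG^o$, and hence on $\GG$ by continuity. The right hand side vanishes on the
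fibre. For any orbit $O\subset M$, each vector tangent to $\pi^{-1}(O)$ is a value
of such an $X$. So the covariant derivative of $\psi_f$ along a smooth path $\gamma$
in the fibre vanishes at all times near which $\pi\circ\gamma$ stays in one orbit.
Every open interval contains such a time, namely one at which the dimension of the
orbit is largest. By continuity, the derivative vanishes identically.
\end{proof}

\subsection{The product}

\begin{theorem}[{\cite[Theorem 3.6]{BG}}]\label{main}
Let $M$ be a prequantized compact toric K\"ahler manifold and let
$C\in\wedge^2\ft_\CC$. Then~\eqref{psi} gives a canonical isomorphism of graded
vector spaces
\[
\mathcal{A}_C\cong\bigoplus_{n\geq0}H^0(M,L^{\otimes n}),
\]
under which sections $f,g$ of weights $w_1,w_2$ satisfy
\[
f\ast g=e^{\frac{i}{4\pi}C(w_1,w_2)}f\otimes g,\qquad
f\ast g=e^{\frac{i}{2\pi}C(w_1,w_2)}g\ast f .
\]
\end{theorem}

\begin{proof}
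The isomorphism is that of Proposition~\ref{homs}. By bilinearity we may take
$f=\chi^{w_1}\epsilon^n$ and $g=\chi^{w_2}\epsilon^m$. We claim that, whenever
$s(x)=\varphi_m(t(y))$,
\begin{equation}\label{global}
J_{n+m}(x\star y)=J_n(x)+J_m(y),\qquad
\psi_f(x)\star\psi_g(y)=e^{E(J_n(x),J_m(y))}\,\psi_{f\otimes g}(x\star y).
\end{equation}
For $x,y\in\GG^o$, Equations~\eqref{K}, \eqref{untwist} and~\eqref{pullback} turn
these into~\eqref{coords} and~\eqref{chiprod} for the composable pair
$(K_n(x),K_m(y))$. Such $(x,y)$ are dense, being the preimage of $M^o$ under the
submersion $(x,y)\mapsto s(x)$. This proves the claim.

Now restrict~\eqref{global} to $J_n(x)=\xi=\frac{w_1}{2\pi i}$ and
$J_m(y)=\eta=\frac{w_2}{2\pi i}$. The exponent becomes the constant
\[
E(\xi,\eta)=\Big(-\frac i{4\pi}+\frac i{4\pi}+\frac i{4\pi}\Big)C(w_1,w_2)
=\frac i{4\pi}C(w_1,w_2).
\]
Hence the flat section $e^{\frac i{4\pi}C(w_1,w_2)}\psi_{f\otimes g}$ over
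$J_{n+m}^{-1}(\xi+\eta)$ has the property required in Definition~\ref{algebra}.
Pairs $(x,y)$ of this kind exist, since $\GG^o$ contains composable arrows with any
given values of $J_0$. By Lemma~\ref{connected}, no other flat section has the
property. This proves the product formula, and the commutation relation follows
from the skew-symmetry of $C$.
\end{proof}

\begin{remark}
Since $K_n^*\Omega_0=\Omega_n$, Equation~\eqref{pullback} shows that $\psi_f$ is
holomorphic for the structures defined by $\Omega_n$ and $D_n$, first on $\GG^o$
and then on $\GG$ by continuity. So the algebra is unchanged if flat sections are
also required to be holomorphic. Moreover, the comparison map of
\cite[Appendix~A.2]{BG}, written over $M^o$ in the frame $\epsilon$, is given by
the formulas~\eqref{K}. Hence the polarization~\eqref{moment} and the
isomorphism of Theorem~\ref{main} agree with those of~\cite{BG}.
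\end{remark}

\begin{thebibliography}{99}

\bibitem{Ati} M.~F. Atiyah, Convexity and commuting Hamiltonians,
\emph{Bull. London Math. Soc.} 14 (1982), 1--15.

\bibitem{BG} F.~Bischoff and M.~Gualtieri, Brane quantization of toric Poisson
varieties, \emph{Comm. Math. Phys.} 391 (2022). Numbering refers to
arXiv:2108.01658.

\bibitem{BGZ} F.~Bischoff, M.~Gualtieri and M.~Zabzine, Morita equivalence and the
generalized K\"ahler potential, \emph{J. Differential Geom.} 121 (2022);
arXiv:1804.05412.

\bibitem{CLS} L.~Cirio, G.~Landi and R.~J. Szabo, Algebraic deformations of toric
varieties I. General constructions, \emph{Adv. Math.} 246 (2013); arXiv:1001.1242.

\bibitem{CDW} A.~Coste, P.~Dazord and A.~Weinstein, Groupo\"{\i}des symplectiques,
\emph{Publ. D\'ep. Math. Lyon} 2A (1987), 1--62.

\bibitem{CF} M.~Crainic and R.~L. Fernandes, Integrability of Poisson brackets,
\emph{J. Differential Geom.} 66 (2004), 71--137.

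\bibitem{CZ} M.~Crainic and C.~Zhu, Integrability of Jacobi and Poisson structures,
\emph{Ann. Inst. Fourier} 57 (2007); arXiv:math/0403268.

\bibitem{Dan} V.~I. Danilov, The geometry of toric varieties,
\emph{Russian Math. Surveys} 33 (1978), 97--154.

\bibitem{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Annals of
Mathematics Studies 131, Princeton University Press, 1993.

\bibitem{Gua} M.~Gualtieri, Branes on Poisson varieties, in \emph{The many facets
of geometry}, Oxford University Press, 2010; arXiv:0710.2719.

\bibitem{GW} S.~Gukov and E.~Witten, Branes and quantization,
\emph{Adv. Theor. Math. Phys.} 13 (2009), 1445--1518.

\bibitem{HS} P.~Hartman and G.~Stampacchia, On some non-linear elliptic
differential-functional equations, \emph{Acta Math.} 115 (1966), 271--310.

\bibitem{Haw} E.~Hawkins, A groupoid approach to quantization,
\emph{J. Symplectic Geom.} 6 (2008); arXiv:math/0612363.

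\bibitem{Wei} A.~Weinstein, Symplectic groupoids, geometric quantization, and
irrational rotation algebras, in \emph{Symplectic geometry, groupoids, and
integrable systems}, MSRI Publ. 20, Springer, 1991, 281--290.

\bibitem{WX} A.~Weinstein and P.~Xu, Extensions of symplectic groupoids and
quantization, \emph{J. Reine Angew. Math.} 417 (1991), 159--189.

\bibitem{Xu} P.~Xu, Poisson manifolds associated with group actions and classical
triangular $r$-matrices, \emph{J. Funct. Anal.} 112 (1993), 218--240.

\end{thebibliography}
\end{document}
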